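# Matching bounds on the heat kernel and Green functions in a scale invariant random magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants in the exponent, the averaged heat kernel of the Schrödinger operator in a transverse Gaussian vector potential of scale index $0<\gamma<1$, in any dimension $D\ge2$. The lower bound holds for all times and all pairs of points. The upper bound matches it unless the points are nearly opposite with respect to the origin. At a large distance $r$ the logarithm of the averaged Green function, massive or massless, is of order $-r^2\log r$ for $\gamma<\frac12$, $-r^2(\log r)^{3/2}$ for $\gamma=\frac12$ and $-r^{4/(3-2\gamma)}$ for $\gamma>\frac12$. The gauge invariant Green function decays exponentially.

## 1 Introduction

A charged particle in a static random magnetic field is a basic model of disordered and strongly correlated electrons. The same operator gives the propagator of a superconducting order parameter in a fluctuating gauge field. Its averaged Green function, in a fixed gauge or with a phase factor restoring gauge invariance, has been studied by semiclassical and eikonal approximations, mostly in the plane [2]–[5].

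Rigorous work has concentrated on Lifshitz tails, Wegner estimates and localization [6]–[9]. In the plane, the operator with a white noise magnetic field is constructed in [10], averaged Brownian phases are studied through winding numbers in [11], and diamagnetic bounds are applied to the Abelian Higgs model in [12]. These works do not determine the averaged heat kernel off the diagonal.

The closest result is due to Haba [1]. For a transverse Gaussian potential of scale index $\gamma$, and no scalar potential, his Theorem 3 amounts to

$$
c\,p_\tau(x-y)\,e^{-C(|x-y|^2+\tau)\left((|x|+|y|)^{2\gamma}+\tau^\gamma\right)}\le\langle K_\tau(x,y)\rangle\le p_\tau(x-y),\tag{1}
$$

where $p_\tau$ is the free heat kernel. The upper bound does not depend on the field. Haba asked whether the fast spatial decay in the lower bound is a real effect of the growing potential. We know of no later improvement of (1).

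We replace (1) by matching bounds. The fast decay is real, but neither the exponent $2+2\gamma$ in space nor the exponent $1+\gamma$ in time is the true one. The average over the field weights each Brownian path by its magnetic energy. A path can lower this energy by adding many long thin loops, at the price of extra length. We find the optimal balance, which changes character at $\gamma=\frac12$.

Several tools are borrowed. The loops are sampled as in Maurey's empirical method [13]. Averaging winding numbers over planes goes back to Banchoff and Pohl [14]. A similar competition between length and a negative Sobolev norm occurs in microphase separation [15]. The large time estimates follow the usual scheme for Lifshitz tails [16], [17], [6].

## 2 The averaged imaginary time evolution

We set $\hbar$ and the particle mass equal to one and consider $H=\frac12(-i\nabla+A)^2$ on $\mathbb R^D$, $D\ge2$. The potential is a centered Gaussian field with covariance

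$$
\langle A_j(x)A_l(y)\rangle=\int(e^{ik\cdot x}-1)(e^{-ik\cdot y}-1)P_{jl}(k)\,d\mu(k),\qquad d\mu=\frac{g\,dk}{|k|^{D+2\gamma}}.\tag{2}
$$

Here $g>0$, $0<\gamma<1$ and $P_{jl}=\delta_{jl}-k_jk_l/|k|^2$. This is eq. (23) of [1] in Fourier form. The additive constant is fixed by $A(0)=0$, as scale invariance requires. Positive constants $c,C$ may change from line to line and depend only on $D,\gamma,g$, unless we say otherwise.

The samples of $A$ are continuous and divergence free. For such potentials $e^{-\tau H}$ has a continuous kernel, given by the Feynman–Kac–Itô formula [18]

$$
K_\tau(x,y)=\int\exp\Big(i\int A(q)\circ dq\Big)\,dW^\tau_{x,y}(q).
$$

The measure $W^\tau_{x,y}$ is the Brownian bridge measure from $x$ to $y$, with total mass $p_\tau(x-y)=(2\pi\tau)^{-D/2}e^{-|x-y|^2/2\tau}$. We also consider the gauge invariant kernel

$$
\widetilde K_\tau(x,y)=\exp\Big(-i\int_{[x,y]}A\cdot dz\Big)K_\tau(x,y),
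$$

where $[x,y]$ is the oriented segment.

We use one fact from rough path theory [19], [20]. For almost every bridge path, $\int u(q)\circ dq$ is defined for all smooth $u$ at once, as the limit of the integrals along dyadic polygonal approximations. As a functional of $u$ it is a distribution supported on the path.

Define the current and the energy of a path by

$$
J_q(k)=\int(e^{ik\cdot q}-1)\circ dq,\qquad \|F\|^2=\int|P(k)F(k)|^2d\mu(k),\qquad \mathcal E(q)=\|J_q\|^2 .
$$

The current is additive under concatenation and changes sign under reversal. The energy of a closed path is translation invariant.

**Proposition 1.** *With $F=0$ for $K$ and $F=J_{[x,y]}$ for $\widetilde K$, the averaged kernel equals*

$$
\mathcal K^F_\tau(x,y)=\int e^{-\frac12\|J_q-F\|^2}\,dW^\tau_{x,y}(q).\tag{3}
$$

*The diagonal $\langle K_\tau(x,x)\rangle$ does not depend on $x$, and*

$$
\langle|K_\tau(x,y)|\rangle\le\min\{p_\tau(x-y),\ \langle K_\tau(0,0)\rangle\}.\tag{4}
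$$

*Proof.* For a fixed path the phase is Gaussian with variance $\|J_q-F\|^2$, as in eq. (19) of [1]. The Itô correction is parallel to $k$ and is removed by $P$. On the diagonal the paths are closed. Finally, (4) follows from $|K_\tau|\le p_\tau$ and $|K_\tau(x,y)|^2\le K_\tau(x,x)K_\tau(y,y)$. ∎

We record three elementary estimates. A Lipschitz curve $\Gamma$ of length $|\Gamma|$ in the ball of radius $r$ about the origin has $|J_\Gamma|\le|\Gamma|\min(2,r|k|)$. Hence

$$
\mathcal E(\Gamma)\le C|\Gamma|^2r^{2\gamma}.\tag{5}
$$

Next, let $q$ be the sum of a Lipschitz path of length at most $r$, starting at $0$, and a Brownian bridge $b$ from $0$ to $0$ of duration $\delta\le r^2$. Write $db=dB-b\,ds/(\delta-s)$. The Itô isometry and the Minkowski and Hölder inequalities give $E|PJ_q|^2\le Cr^2\min(1,r^2|k|^2)$, so

$$
E[\mathcal E(q)]\le Cr^{2+2\gamma}.\tag{6}
$$

Finally, with $\operatorname{sinc}t=t^{-1}\sin t$ and $D\ge2$,

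$$
\text{the mean of }\operatorname{sinc}^2(k\cdot a/2)\text{ over }|k|=s\text{ is at most }C\min\big(1,(s|a|)^{-1}\big).\tag{7}
$$

## 3 Two-sided bounds on the heat kernel and Green functions

Put

$$
R=|x-y|,\quad \rho=|x|+|y|,\quad S=R\rho,\quad \nu=\frac D2\Big(1+\frac1\gamma\Big),\quad \kappa=\frac{\nu}{\nu+1}.
$$

For $x\ne y$ and $\Lambda\ge\rho$ let $l_1=\log(e\Lambda/\rho)$ and $l_2=\log(e\Lambda/R)$. Define an energy and a length by

$$
U(\Lambda)=S^2\Lambda^{2\gamma-2},\qquad
L(\Lambda)=\begin{cases}(Sl_1)^{1+\frac1{2\gamma}}\,U(\Lambda)^{-\frac1{2\gamma}},&\gamma<\frac12,\\ \Lambda\, l_1^2\,l_2,&\gamma=\frac12,\\ \Lambda,&\gamma>\frac12.\end{cases}\tag{8}
$$

Both are continuous, $U$ decreases, $L$ increases, and $L(\Lambda)\ge\Lambda$. For $0<\tau\le\infty$ let $\Lambda_\tau$ be the smallest $\Lambda\ge\rho$ with $U(\Lambda)\le L(\Lambda)+L(\Lambda)^2/\tau$. Set

$$
\Phi_\tau=U(\Lambda_\tau),\qquad \Psi=\frac{R^2}{\tau}+\tau^\kappa+\Phi_\tau ,
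$$

with $\Phi_\tau=0$ if $x=y$.

**Theorem 2.** *For all $\tau>0$ and $x,y\in\mathbb R^D$,*

$$
\langle K_\tau(x,y)\rangle\ge c\,\tau^{-D/2}e^{-C\Psi}.\tag{9}
$$

*For each $\theta>0$ there are constants $c_\theta,C_\theta$ such that, whenever $|x+y|\ge\theta(|x|+|y|)$,*

$$
\langle K_\tau(x,y)\rangle\le C_\theta\,\tau^{-D/2}e^{-c_\theta\Psi}.\tag{10}
$$

**Theorem 3.** *Let $\widetilde\Psi=R^2/\tau+\tau^\kappa+R$. For all $\tau>0$ and $x,y\in\mathbb R^D$,*

$$
c\,\tau^{-D/2}e^{-C\widetilde\Psi}\le\langle\widetilde K_\tau(x,y)\rangle\le C\tau^{-D/2}e^{-c\widetilde\Psi}.
$$

For $m\ge0$ define $\mathcal G_m=\int_0^\infty e^{-m^2\tau/2}K_\tau\,d\tau$, and define $\widetilde{\mathcal G}_m$ in the same way from $\widetilde K$. We write $\asymp$ when the ratio of the two sides stays between positive constants.

**Corollary 4.** *Fix $y$, $\tau>0$ and $m\ge0$, and let $r=|x|\to\infty$. The orders of magnitude, in the sense of $\asymp$, are as follows.*

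| | $-\log\langle K_\tau(x,y)\rangle$ | $-\log\langle\mathcal G_m(x,y)\rangle$ |
|---|---|---|
| $\gamma<\frac12$ | $(r^2\log r)^{\frac{1+2\gamma}{1+\gamma}}$ | $r^2\log r$ |
| $\gamma=\frac12$ | $r^{8/3}(\log r)^2$ | $r^2(\log r)^{3/2}$ |
| $\gamma>\frac12$ | $r^{\frac4{2-\gamma}}$ | $r^{\frac4{3-2\gamma}}$ |

*Moreover, $-\log\langle\widetilde{\mathcal G}_m(x,y)\rangle\asymp r$ for every $\gamma$.*

**Remarks.**

1. The condition in (10) holds with $\theta=2^{-1/2}$ whenever $x\cdot y\ge0$, in particular for $y=0$. Since $A$ has stationary increments, the case $y=0$ describes all pairs of points in the transverse gauge normalized by $A(y)=0$.

2. We always have $\Phi_\tau\le U(\rho)=R^2\rho^{2\gamma}$, which is the leading spatial term in (1). Equality holds exactly when $\Lambda_\tau=\rho$. Every power in the first column of the table lies strictly between $2$ and $2+2\gamma$.

3. On the diagonal, $-\log\langle K_\tau(x,x)\rangle\asymp\tau^\kappa$ for large $\tau$, with $\kappa<1$. The terms $\tau^{1+\gamma}$ and $|x|^{2\gamma}\tau$ in (1) are therefore absent from the true behaviour.

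4. The weight in (3) is positive, so a continuous scalar potential $V$ bounded from below is easily added. If $V\ge V_0$, the upper bounds gain a factor $e^{-V_0\tau}$. If $V\le V_1$, the lower bounds gain a factor $e^{-V_1\tau}$.

## 4 The estimates

### 4.1 Short polygons with small energy

**Lemma 5.** *For $x\ne y$ and $\Lambda\ge\rho$ there is a polygon $\Gamma$ from $x$ to $y$ with $|\Gamma|\le CL(\Lambda)$ and $\mathcal E(\Gamma)\le CU(\Lambda)$.*

*Proof.* Let $v=y-x$ and $\hat v=v/R$. The chord has the current

$$
J_{[x,y]}=v\,\Theta(k),\qquad\Theta(k)=\int_0^1(e^{ik\cdot(x+tv)}-1)\,dt,\qquad|\Theta|\le\min(2,\rho|k|).
$$

Choose a smooth radial $\psi\ge0$, supported in $\frac12\le|k|\le2$, with $\sum_{\lambda\in2^{\mathbb Z}}\psi(\lambda k)=1$. We shall cancel the pieces $\psi(\lambda k)J_{[x,y]}$ with $\lambda_0\le\lambda\le\Lambda$. By the bound on $\Theta$, the remaining part has squared norm at most $C(R^2\lambda_0^{2\gamma}+U(\Lambda))$.

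Let $0<w\le\lambda$, and let $\Box_z$ be the boundary of the parallelogram with center $z$ and sides $\lambda e_j$, $w\hat v$. Its current is

$$
J_{\Box_z}=i\lambda w\,\big(k_j\hat v-(k\cdot\hat v)e_j\big)\,s(k)\,e^{ik\cdot z},\qquad s(k)=\operatorname{sinc}\frac{\lambda k_j}2\,\operatorname{sinc}\frac{w\,k\cdot\hat v}2 .
$$

Its modulus is at most $\lambda|\operatorname{sinc}(\lambda k_j/2)|\min(2,w|k|)+w\min(2,\lambda|k|)$. Integrating with the help of (7), we get

$$
\mathcal E(\Box_z)\le C\lambda w\,\sigma(\lambda,w),\qquad
\sigma=\begin{cases}w^{2\gamma},&\gamma<\frac12,\\ w\log(2\lambda/w),&\gamma=\frac12,\\ w\lambda^{2\gamma-1},&\gamma>\frac12.\end{cases}\tag{11}
$$

For each $\lambda$ we choose below a width $w=w_\lambda\le\lambda$. The function $s$ is bounded away from zero on the support of $\psi(\lambda k)$. We can therefore define real Schwartz functions $M_{\lambda j}$ by

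$$
\int M_{\lambda j}(z)e^{ik\cdot z}dz=iR\,\frac{k_j\,\psi(\lambda k)\,\Theta(k)}{|k|^2s(k)} .
$$

Since $\sum_jk_j(k_j\hat v-(k\cdot\hat v)e_j)=|k|^2P\hat v$, we have

$$
\sum_{j=1}^D\frac1{\lambda w_\lambda}\int M_{\lambda j}(z)\,J_{\Box_z}\,dz=-\psi(\lambda k)\,PJ_{[x,y]} .\tag{12}
$$

By scaling,

$$
M_{\lambda j}(z)=R\lambda^{1-D}\int_0^1\Big[\phi\Big(\frac{z-x-tv}\lambda\Big)-\phi\Big(\frac z\lambda\Big)\Big]dt,
$$

where $\phi$ ranges over a bounded set of Schwartz functions. Let $d(z)$ be the distance from $z$ to $\Sigma=[0,x]\cup[x,y]$. Estimate the two terms separately if $\lambda\le\rho$, and use the mean value theorem if $\lambda>\rho$. This gives

$$
\int|M_{\lambda j}(z)|\,(\lambda+d(z))\,dz\le C\lambda S_\lambda,\qquad S_\lambda=R\min(\lambda,\rho).\tag{13}
$$

For each dyadic $\lambda\in[\lambda_0,\Lambda]$ and each $j$, place parallelograms at the points of independent Poisson processes of intensity $|M_{\lambda j}|/(\lambda w_\lambda)$. Orient them by the sign of $M_{\lambda j}$. Let $\Gamma$ run from $x$ to $0$, back to $x$, and on to $y$. For each parallelogram it makes a detour from the nearest point of $\Sigma$ to a corner, goes round, and returns along the same segment.

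Segments traversed in both directions carry no current. By (11)–(13) and the formulas for the mean and variance of a Poisson sum,

$$
E|\Gamma|\le3\rho+C\sum_\lambda\frac{S_\lambda}{w_\lambda},\qquad
E[\mathcal E(\Gamma)]\le C\Big(R^2\lambda_0^{2\gamma}+U+\sum_\lambda S_\lambda\,\sigma(\lambda,w_\lambda)\Big).
$$

*Case $\gamma\le\frac12$.* Take $w_\lambda=\lambda_0=w:=Sl_1/L$. Since $\sum_\lambda S_\lambda\le CSl_1$, the mean length is at most $CL$. For $\gamma<\frac12$ we have $Sl_1w^{2\gamma}=U$. For $\gamma=\frac12$ we have $Sl_1wl_2=U$ and $\log(2\Lambda/w)\le Cl_2$. As $R^2\le S$, the mean energy is at most $CU$ in both cases.

*Case $\gamma>\frac12$.* Put $\beta=\gamma-\frac12$ and take

$$
w_\lambda=\frac{S_\lambda}\Lambda\Big(\frac\Lambda\lambda\Big)^\beta,\qquad\lambda_0=\Lambda\Big(\frac R\Lambda\Big)^{1/\beta}.
$$

Then $w_\lambda\le\lambda$ for $\lambda\ge\lambda_0$, and $R^2\lambda_0^{2\gamma}\le U$. The two sums are bounded by $\Lambda\sum(\lambda/\Lambda)^\beta\le CL$ and $U\sum(\lambda/\Lambda)^\beta\le CU$.

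By Markov's inequality, some realization has both length and energy at most three times their means. ∎

### 4.2 The lower bounds

For a polygon $\Gamma$ from $x$ to $y$ and $0<\delta\le1$ define the smoothed current

$$
J^\delta_\Gamma=\int_\Gamma(e^{-\delta|k|^2/4}e^{ik\cdot z}-1)\,dz=e^{-\delta|k|^2/4}J_\Gamma-(1-e^{-\delta|k|^2/4})(y-x).
$$

It satisfies

$$
\|J^\delta_\Gamma\|\le\|J_\Gamma\|+CR,\qquad\|J^\delta_{[x,y]}-J_{[x,y]}\|^2\le CR.\tag{14}
$$

The first bound is immediate. By (7), the left side of the second is at most $CR\int_0^\infty\min(1,s^4)s^{-2-2\gamma}ds$.

**Lemma 6.** *For every such polygon, every $t>0$ and every $F$ with $\|F\|<\infty$, there is $\delta\in(0,1]$ such that*

$$
\int e^{-\|J_q-F\|^2}dW^t_{x,y}\ge t^{-D/2}\exp\Big(-C\Big(1+t+\frac{|\Gamma|^2}t\Big)-\|J^\delta_\Gamma-F\|^2\Big).
$$

*Proof.* Let $n=\lceil3+t+|\Gamma|^2/t\rceil$ and $\delta=t/n$. Let $\eta$ rest at $x$ during $[0,\delta]$, traverse $\Gamma$ at constant speed, and rest at $y$ during $[t-\delta,t]$. In each time step it covers a length at most $3|\Gamma|/n\le3\sqrt\delta$.

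Let $b(0)=b(t)=0$. Let $b(j\delta)$, $0<j<n$, be independent centered Gaussian vectors with covariance $\frac\delta2I$, and join them by independent Brownian bridges. For every $s\in[\delta,t-\delta]$ the covariance of $b(s)$ is again $\frac\delta2I$, because $\frac12((1-u)^2+u^2)+u(1-u)=\frac12$.

Let $Q$ be the law of $q=\eta+b$. Relative to the bridge from $0$ to $0$, the law of $b$ has density

$$
p_t(0)\prod_{j=1}^{n-1}p_{\delta/2}(b(j\delta))\Big/\prod_{j=1}^np_\delta\big(b(j\delta)-b((j-1)\delta)\big),
$$

so its relative entropy is at most $Cn$. By the Cameron–Martin formula and the symmetry $b\to-b$, the shift by $\eta$ adds $\frac12\int|\dot\eta|^2-R^2/2t$ to the entropy, now taken relative to the bridge from $x$ to $y$. Since $\int|\dot\eta|^2\le3n$, Jensen's inequality gives

$$
\log\int e^{-\|J_q-F\|^2}dW^t_{x,y}\ge\log p_t(0)-Cn-E_Q\|J_q-F\|^2 .
$$

The vector $E\int(e^{ik\cdot q}-1)\circ db$ is invariant under the orthogonal maps fixing $k$, so it is parallel to $k$. Hence $P\,E_QJ_q=PJ_\Gamma^\delta$.

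To bound the variance, write $J_q-J_\eta$ as the sum of the currents of $n$ closed loops. The $j$-th loop consists of the $j$-th piece of $q$, the reversed $j$-th piece of $\eta$, and two connecting segments. Translate it to the origin and condition on the values $b(i\delta)$. Then (5) and (6) show that its mean energy is at most $C\delta^{1+\gamma}\le C$. Loops whose indices differ by two or more are independent. Therefore $E_Q\|J_q-E_QJ_q\|^2\le Cn$, which proves the lemma. ∎

Let $Z_t(x,z)=\int\exp(-\|J_q-J_{[x,z]}\|^2)\,dW^t_{x,z}$. This function depends only on $z-x$.

**Lemma 7.** *For $t\ge1$ and $\ell=t^{(1-\kappa)/2}$ we have $\int_{|z-x|\le2\ell}Z_t(x,z)\,dz\ge e^{-Ct^\kappa}$.*

*Proof.* Note that $t\ell^{-2}=\ell^{2\nu}=t^\kappa$. Take a smooth $f$, supported in the ball $B_\ell$ about the origin, with $0\le f\le C$, $\|f\|_2=1$ and $\|\nabla f\|_2\le C/\ell$. The spectral theorem and Jensen's inequality give

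$$
\langle(f,e^{-tH}f)\rangle\ge e^{-Ct^\kappa}\big\langle e^{-\frac t2\|fA\|_2^2}\big\rangle=e^{-Ct^\kappa}\prod_j(1+\lambda_j)^{-1/2},
$$

where $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the covariance of $\sqrt t\,fA$.

Put $X=t\ell^{2\gamma}$. Then $\sum_j\lambda_j\le CX$. Approximating $A$ by a step function on $M^D$ cubes of side $2\ell/M$ shows that $\sum_{j>DM^D}\lambda_j\le CXM^{-2\gamma}$ for every $M\ge1$. Thus $\lambda_j\le CXj^{-1-2\gamma/D}$, and

$$
\sum_j\log(1+\lambda_j)\le CX^{D/(D+2\gamma)}=Ct^\kappa .
$$

Apply this with $4g$ in place of $g$. By (3),

$$
\iint_{B_\ell\times B_\ell}\int e^{-2\mathcal E(q)}\,dW^t_{z,z'}\,dz\,dz'\ge e^{-Ct^\kappa}.
$$

For $z,z'\in B_\ell$, (5) gives $\|J_q-J_{[z,z']}\|^2\le2\mathcal E(q)+C\ell^{2+2\gamma}$, and $\ell^{2+2\gamma}\le\ell^{2\nu}$. Hence $\iint_{B_\ell\times B_\ell}Z_t\ge e^{-Ct^\kappa}$. Translation invariance finishes the proof. ∎

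**Proof of the lower bounds in Theorems 2 and 3.** We first show that for every polygon $\Gamma$ from $x$ to $y$,

$$
\mathcal K_\tau^F(x,y)\ge\tau^{-D/2}\exp\Big(-C\Big(1+\tau^\kappa+|\Gamma|+\frac{|\Gamma|^2}\tau+\sup_{\delta\le1}\|J_\Gamma^\delta-F\|^2\Big)\Big).\tag{15}
$$

For $\tau\le2$ this is Lemma 6. For $\tau>2$ put $\ell=\tau^{(1-\kappa)/2}\le\tau^\kappa$ and $t=\min(\tau/2,|\Gamma|+\ell)$. Split the path at time $\tau-t$ into $q_1$, from $x$ to $z$, and $q_2$, from $z$ to $y$. Then

$$
\tfrac12\|J_q-F\|^2\le\|J_{q_1}-J_{[x,z]}\|^2+\|J_{q_2}-J_{[z,x]}-F\|^2 .
$$

For $|z-x|\le2\ell$ apply Lemma 6 to $q_2$, with the polygon $[z,x]$ followed by $\Gamma$. By (14), the extra segment adds at most $C\sqrt\ell$ to the norm appearing in that lemma. Now integrate over $q_1$ and $z$ by Lemma 7. This gives (15).

The choice $\Gamma=[x,y]$, $F=J_{[x,y]}$ in (15), together with (14), gives the lower bound of Theorem 3.

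For (9) take $F=0$, so that the supremum in (15) is at most $C(\mathcal E(\Gamma)+R^2)$. If $x=y$ or $\Lambda_\tau=\rho$, take the chord. By (5) its energy is at most $CR^2\rho^{2\gamma}=C\Phi_\tau$, and $R+R^2\le2(1+\Phi_\tau)$.

If $\Lambda_\tau>\rho$, take the polygon of Lemma 5 with $\Lambda=\Lambda_\tau$. Here $L+L^2/\tau=U=\Phi_\tau$. It remains to note that

$$
R^2\le1+U(\Lambda)+L(\Lambda)\qquad(\Lambda\ge\rho).\tag{16}
$$

For $\gamma<\frac12$ this holds because $Sl_1\ge R^2$ is a weighted geometric mean of $U$ and $L$. For $\gamma\ge\frac12$, either $R\le\Lambda\le1$, or $\Lambda>1$ and $UL\ge S^2\ge R^4$. ∎

### 4.3 Small energy forces a large range

Let $N(q)$ be the number of closed unit lattice cubes met by $q$. In this subsection constants may depend on $\theta$.

**Lemma 8.** *Let $x\ne y$ and $|x+y|\ge\theta\rho$. There is $\epsilon>0$, depending only on $D,\gamma,g,\theta$, such that for every $\Lambda\ge\rho$ and almost every path from $x$ to $y$,*

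$$
\mathcal E(q)\le\epsilon U(\Lambda)\quad\Longrightarrow\quad N(q)\ge\epsilon\min\{L(\Lambda),U(\Lambda)\}.
$$

*Proof. Step 1: reduction to a plane.* For a two-dimensional subspace $\Pi$ let

$$
\mathcal E_\Pi=\int_\Pi|k^\perp\cdot J_q(k)|^2|k|^{-4-2\gamma}\,dk,
$$

where $k^\perp$ is $k$ rotated by a right angle in $\Pi$. This quantity depends only on the projected path. In polar coordinates one sees that its mean over uniformly distributed $\Pi$ is a constant multiple of $\mathcal E=\mathcal E(q)$.

With probability at least $\frac12$, the projections of both $x-y$ and $x+y$ keep a fixed fraction of their lengths. By Markov's inequality we can choose such a plane with $\mathcal E_\Pi\le C\mathcal E$. Identify it with $\mathbb C$ and write $x,y,q$ for the projections, keeping the original values of $R,\rho,S,N$. Then $|x^2-y^2|\ge cS$.

For a test function $\varphi$ on the plane put $u_\varphi=\nabla^\perp\Delta^{-1}\varphi$ and

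$$
\omega(\varphi)=\int\big(u_\varphi(q)-u_\varphi(0)\big)\circ dq .
$$

The Fourier transform of the distribution $\omega$ is a constant multiple of $k^\perp\cdot J_q/|k|^2$. Hence

$$
\int|\hat\omega|^2|k|^{-2\gamma}dk\le C\mathcal E .\tag{17}
$$

Away from the path and the origin, $\omega$ is the function $\frac1{2\pi}\operatorname{Im}\int\big(\frac1{z-\zeta}+\frac1\zeta\big)dz$. This is clear for polygons and passes to the limit. Therefore, off the path and for $|\zeta|\ge2\rho$,

$$
\omega=n+f,\qquad f(\zeta)=\frac1{2\pi}\operatorname{Im}\sum_{j\ge2}\frac{x^j-y^j}{j\zeta^j},\qquad|f(\zeta)|\le\frac S{\pi|\zeta|^2}.\tag{18}
$$

Here $n(\zeta)$ is the integer winding number of the path closed by its chord.

Given $4\rho\le r_1\le r_2$, choose a smooth $0\le\chi\le1$ supported in $[r_1,4r_2]$, equal to $1$ on $[2r_1,3r_2]$, with $|\chi'(r)|\le C/r$. Set

$$
\varphi(re^{i\vartheta})=\chi(r)\sin\big(\arg(x^2-y^2)-2\vartheta\big).
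$$

Only the term $j=2$ of (18) contributes to $\int f\varphi$. A decomposition into dyadic annuli gives $\|\varphi\|_{\dot H^\gamma}\le Cr_2^{1-\gamma}$. Thus

$$
\int f\varphi\ge cS\log\frac{er_2}{r_1},\qquad|\omega(\varphi)|\le Cr_2^{1-\gamma}\mathcal E^{1/2}.\tag{19}
$$

*Step 2: the diameter.* Take $r_1=r_2=4\Lambda$. If the path stays in $|z|\le2\Lambda$, then $n=0$ on the support of $\varphi$, and (19) gives $\mathcal E\ge cU$. So for small $\epsilon$ the assumption $\mathcal E\le\epsilon U$ forces a diameter of at least $\Lambda$. Hence

$$
N\ge c\Lambda.\tag{20}
$$

This proves the lemma for $\gamma>\frac12$.

*Step 3: integrality.* Let $\gamma\le\frac12$, and take $r_1=4\sqrt{\rho\Lambda}$, $r_2=4\Lambda$. For $0<w\le\rho$ take a smooth partition of unity $\chi_j(\zeta)=\chi_0(\zeta/w-j)\ge0$, $j\in\mathbb Z^2$. Here $\chi_j$ is supported in the closed disc $B_j$ with center $wj$ and radius $w$, and $\int\chi_j=w^2$.

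Keep only the discs meeting the support of $\varphi$. They lie in $|\zeta|\ge r_1/2$, where $|f|\le R/(4\Lambda)\le\frac14$. Define

$$
\mathcal E_w=\int|\hat\omega|^2\frac{w^{2\gamma}}{1+w^2|k|^2}\,dk .
$$

By (17), $\sum_{i\in\mathbb Z}\mathcal E_{2^iw}\le C\mathcal E$. If $\phi=\sum c_j\chi_j$ or $\phi=\sum c_j\varphi\chi_j$, then $\|\phi\|_2^2+w^2\|\nabla\phi\|_2^2\le Cw^2\sum c_j^2$. By duality,

$$
\sum_j\omega(\chi_j)^2+\sum_j\omega(\varphi\chi_j)^2\le Cw^{2-2\gamma}\mathcal E_w .\tag{21}
$$

If the path misses $B_j$, then $n$ is a constant integer $n_j$ there, and $|\omega(\chi_j)|\ge\frac34|n_j|w^2$. Since $|n_j|\le n_j^2$,

$$
|(\omega-f)(\varphi\chi_j)|\le|n_j|w^2\le2w^{-2}\omega(\chi_j)^2 .
$$

If the path meets $B_j$, we use instead

$$
|(\omega-f)(\varphi\chi_j)|\le|\omega(\varphi\chi_j)|+w^2R/\Lambda .
$$

Let $\bar w=\max(w,1)$. The path lies within a distance $C$ of a connected set of length at most $CN$. The discs which it meets therefore have total area at most $C(\bar w^2+N\bar w)$. By (20) this is at most $CN\bar w$.

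Now write $\int f\varphi=\omega(\varphi)-\sum_j(\omega-f)(\varphi\chi_j)$. From (19), (21) and the Schwarz inequality we obtain

$$
cSl_1\le\Lambda^{1-\gamma}\mathcal E^{1/2}+w^{-2\gamma}\mathcal E_w+\big(N\bar w\,w^{-2\gamma}\mathcal E_w\big)^{1/2}+N\bar w\,\frac R\Lambda .\tag{22}
$$

*Step 4: the choice of $w$.* Suppose that $\mathcal E\le\epsilon U$ and $N\le\epsilon\min(L,U)$. The first term on the right of (22) is at most $\sqrt\epsilon\,S$. Put $w_0=(U/L)^{1/(1+2\gamma)}$. Since $\min(L,U)\le Lw_0$, we have $N\bar w\le\epsilon Lw$ for all $w\ge w_0$.

For $\gamma<\frac12$, the definition (8) gives $Lw_0=Uw_0^{-2\gamma}=Sl_1$ and $w_0\le\rho$. With $w=w_0$, each of the other three terms is at most $C\epsilon Sl_1$.

For $\gamma=\frac12$ we have $w_0=S/(\Lambda l_1\sqrt{l_2})$. Put $w_1=\rho/(l_1l_2)\le\rho$. Then

$$
w_1/w_0=e^{l_2-1}l_2^{-1/2}\ge e^{(l_2-1)/2},
$$

so $[w_0,w_1]$ contains at least $cl_2$ of the points $2^iw_0$. One of them satisfies $\mathcal E_w\le C\epsilon U/l_2$. For this $w$ the three terms are at most

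$$
\frac{C\epsilon U}{w_0l_2},\qquad C\epsilon\Big(\frac{LU}{l_2}\Big)^{1/2},\qquad\frac{\epsilon Lw_1R}\Lambda .
$$

Each is again at most $C\epsilon Sl_1$.

In both cases (22) is violated when $\epsilon$ is small. ∎

### 4.4 The upper bounds

We first replace $A$ by a simpler field. Fix a nonzero, real, divergence free $u\in C_c^\infty((0,1)^D)$ with $|u|\le1$. For $h>0$ and $z\in\mathbb Z^D$ put $u_z(x)=u(x/h-z)$. These fields vanish at the origin and have disjoint supports. Interpolation between $L^2$ and $\dot H^D$ gives

$$
\Big\|\sum c_zu_z\Big\|^2_{\dot H^{D/2+\gamma}}\le Ch^{-2\gamma}\sum c_z^2 .
$$

By duality there is a constant $0<\alpha\le\frac12$, independent of $h$ and $q$, such that

$$
\alpha^2h^{2\gamma}\sum_z\Big(\int u_z\circ dq\Big)^2\le\mathcal E(q).
$$

Let $\xi_z$ be independent variables equal to $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$. The inequality $e^{-X^2/2}\le\frac34+\frac14\cos X$, checked separately for $X^2\le2$ and $X^2\ge2$, yields

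$$
e^{-\mathcal E(q)/2}\le\Big\langle\exp\Big(i\int a\circ dq\Big)\Big\rangle_\xi,\qquad a=\alpha h^\gamma\sum_z\xi_zu_z .\tag{23}
$$

The same holds for the path closed by its chord. We write $K^a$ for the heat kernel in the potential $a$.

**Lemma 9.** *For all $\tau>0$ we have $\langle K_\tau(0,0)\rangle\le C\tau^{-D/2}e^{-c\tau^\kappa}$.*

*Proof.* By (4) we may assume $\tau\ge2$. Take $M=\lceil\tau^{\kappa/D}\rceil$, $h=M^{-1/(1+\gamma)}$ and $\ell=Mh=h^{-\gamma}$. Then $|a|\le\alpha/\ell$ and $\tau\ell^{-2}\asymp M^D\asymp\tau^\kappa$.

Let $B$ be a cube of side $\ell$ made of $M^D$ cells. Write $\psi\in H^1(B)$ as $\psi_0+\psi_1$, where $\psi_0$ is its mean, so that $\|\psi_1\|_2\le\frac\ell\pi\|\nabla\psi\|_2$. Since $a$ is divergence free and vanishes near $\partial B$,

$$
2\Big|\int_B\bar\psi\,a\cdot\nabla\psi\Big|=2\Big|\int_B\bar\psi_1\,a\cdot\nabla\psi\Big|\le\tfrac12\|\nabla\psi\|_2^2 .
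$$

Consequently

$$
\int_B|(\nabla+ia)\psi|^2\ge\tfrac12\|\nabla\psi\|_2^2+\int_B|a|^2|\psi|^2\ge c\ell^{-2}\|\psi_1\|_2^2+c|\psi_0|^2\int_B|a|^2 .
$$

Except with probability $e^{-cM^D}$, at least one eighth of the $\xi_z$ in $B$ are nonzero. In that case the last expression is at least $c\ell^{-2}\|\psi\|_2^2$.

Cover the ball of radius $\tau$ by a box made of at most $C\tau^D$ such cubes. Except with probability $C\tau^De^{-cM^D}$, the lowest Dirichlet eigenvalue in the box is at least $c\ell^{-2}$. The Dirichlet kernel at $(0,0)$ is then at most $p_1(0)e^{-c(\tau-1)/\ell^2}$. Paths leaving the box have mass at most $Ce^{-c\tau}$. By (23),

$$
\langle K_\tau(0,0)\rangle\le\langle|K^a_\tau(0,0)|\rangle_\xi\le C\tau^De^{-c\tau^\kappa}.
$$

Decreasing $c$ gives the stated prefactor. ∎

**Lemma 10.** *There is $n_0$ such that for $n\ge n_0$, all $\tau,x,y$, and $F=0$ or $F=J_{[x,y]}$,*

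$$
\int_{\{N\ge n\}}e^{-\frac12\|J_q-F\|^2}dW^\tau_{x,y}\le C(1+\tau^{-D/2})\,e^{-c(n+n^2/\tau)} .
$$

*Proof.* One half of the path meets at least $n/2$ cubes. By time reversal it suffices to treat the first half. There $W^\tau_{x,y}$ is dominated by $p_{\tau/2}(0)$ times the Wiener measure.

The exit time $T$ of Brownian motion from a unit ball satisfies $E[e^{-\lambda T}]\le2De^{-\sqrt{2\lambda/D}}$. Let $Y$ be the number of successive unit displacements completed by time $t$. Chebyshev's inequality with $\lambda=j^2/(2Dt^2)$ gives

$$
\Pr(Y\ge j)\le(2D)^je^{-j^2/(2Dt)} .\tag{24}
$$

The path meets at most $C(1+Y)$ cubes up to time $t$. This proves the lemma when $n\ge C_0(1+\tau)$, for a large constant $C_0$.

In the remaining case $n_0\le n<C_0(1+\tau)$ we may assume $\tau\ge4$, by choosing $n_0$ large. It is then enough to prove the bound $Ce^{-cn}$. We use (23) with $h=1$.

*A strict diamagnetic inequality.* Let $\Delta_a(z,z')=|K_1^a(z,z')|/p_1(z-z')\le1$. We claim that, for some $c_0>0$,

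$$
\Delta_a(z,z')\le1-c_0\quad\text{if }z\text{ lies in a cell with }\xi\ne0\text{ and }|z-z'|\le1.\tag{25}
$$

Fix the closed cell. The admissible triples $(\xi,z,z')$ form a compact set in the product topology, and $\Delta_a$ is continuous on it. So it suffices to exclude $\Delta_a=1$.

If $\Delta_a(z,z')=1$, the semigroup property forces $|K^a_s(\cdot,z')|=p_s(\cdot-z')$ for $0<s<1$. Write $K_s^a=p_se^{i\phi}$ locally. The real part of the heat equation gives $|\nabla\phi+a|^2=0$. Then $u$ is curl free, divergence free and compactly supported, hence zero. This contradiction proves (25).

*Visits to new cells.* Work under the Wiener measure started at $x$. Let $T_1=0$, and let $z_j$ label the cell containing $q(T_j)$. Let $T_{j+1}$ be the first time from $T_j+1$ on at which $q$ is at distance at least $1$ from the cells $z_1,\dots,z_j$. The cells $z_j$ are distinct. Put $I_j=[T_j,T_j+1]$ and $j_*=\lceil c_1n\rceil$.

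If $T_{j_*}>\tau/2$, the first half of the path meets at most $\sum_{j<j_*}C(1+Y_j)$ cubes, where $Y_j$ counts the unit displacements during $I_j$. The $Y_j$ are independent and identically distributed, and have all exponential moments by (24). For small $c_1$ the sum exceeds $n/2$ with probability at most $e^{-n/4}$.

It remains to integrate over $\Omega=\{T_{j_*}\le\tau/2\}$. On this event $I_1,\dots,I_{j_*}$ lie in $[0,\tau-1]$. By (23), the integral is at most

$$
\Big\langle\Big|E\Big[1_\Omega\,e^{i\int_0^{\tau-1}a\circ dq}\,K_1^a(q(\tau-1),y)\Big]\Big|\Big\rangle_\xi .
$$

The phase of the chord, if present, drops out of the modulus.

The construction of the $T_j$ never uses the path in the interior of the intervals $I_j$. By the strong Markov property, given these times and the path outside the interiors of $I_1,\dots,I_{j_*}$, the pieces on these intervals are independent Brownian bridges. Since $|K_1^a|\le1$, the last expression is at most

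$$
\Big\langle E\prod_{j\le j_*}\Delta_a\big(q(T_j),q(T_j+1)\big)\Big\rangle_\xi .
$$

Apply (25). Average first over the independent variables $\xi_{z_j}$ and then over the independent increments $q(T_j+1)-q(T_j)$. The result is at most $(1-c)^{j_*}\le e^{-c'n}$. ∎

**Proof of the upper bounds in Theorems 2 and 3.** We claim that, under the condition on $x+y$ in Theorem 2,

$$
\langle K_\tau(x,y)\rangle\le C(1+\tau^{-D/2})e^{-c\Phi_\tau}.\tag{26}
$$

This is clear for $x=y$. Otherwise take $\Lambda=\Lambda_\tau$ and $n=\epsilon\min(L,U)$, with $\epsilon\le1$ from Lemma 8. Since $U\le L+L^2/\tau$, we have $n+n^2/\tau\ge\epsilon^2\Phi_\tau$.

By Lemma 8, almost every path has $\mathcal E>\epsilon\Phi_\tau$ or $N\ge n$. If $n\ge n_0$, then (26) follows from Lemma 10. If $n<n_0$, then either $U\le C$ or $\rho\le L\le C$. In both cases $\Phi_\tau\le C$, and (26) follows from (4).

By (4) and Lemma 9, the averaged kernel is also bounded by $p_\tau(x-y)$ and by $C\tau^{-D/2}e^{-c\tau^\kappa}$. The geometric mean of the three bounds gives (10), because for $\tau\ge1$ the factor $e^{-c\tau^\kappa}$ absorbs any power of $\tau$.

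For Theorem 3, every path has $N\ge R/\sqrt D$. Lemma 10 then gives (26) for $\langle\widetilde K_\tau\rangle$, with $R$ in place of $\Phi_\tau$. The rest of the argument is unchanged. ∎

**Proof of Corollary 4.** For large $r$ we have $R\asymp\rho\asymp r$ and $|x+y|\ge\rho/2$. Comparing $U$ with $L+L^2/\tau$ at $\Lambda=r^{1+c}$, for small $c$, and at $\Lambda=r^{2/(1-\gamma)}$ shows that $\Lambda_\tau$ lies between these values. This holds for fixed $\tau$ and for $\tau=\infty$. Hence $l_1\asymp l_2\asymp\log r$.

In the three cases $\gamma<\frac12$, $\gamma=\frac12$, $\gamma>\frac12$, eq. (8) then gives, respectively,

$$
UL^{2\gamma}\asymp(r^2\log r)^{1+2\gamma},\qquad UL\asymp r^4(\log r)^3,\qquad UL^{2-2\gamma}\asymp r^4 .
$$

For fixed $\tau$ we have $U\asymp L^2$, which gives the first column of the table. For $\tau=\infty$ we have $U=L$, so $\Phi_\infty$ has the order shown in the second column.

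Since $\Phi_\tau\ge\Phi_\infty$, integration of (10) over $\tau$ gives $\langle\mathcal G_m\rangle\le Ce^{-c\Phi_\infty}$, also for $m=0$. For $\Phi_\infty\le\tau\le\Phi_\infty+1$ we have

$$
\Phi_\tau\le L(\Lambda_\infty)+L(\Lambda_\infty)^2/\tau\le2\Phi_\infty ,
$$

and $R^2/\tau\le C$ by (16). Integration of (9) over this interval gives the matching lower bound, with constants depending on $m$. The statement on $\widetilde{\mathcal G}_m$ follows from Theorem 3 in the same way, using $R\le\tau\le R+1$. ∎

## 5 Discussion and outlook

The question raised in [1] has two answers. In the transverse gauge the averaged Green function decays faster than any Gaussian, and the mass does not affect the order of its logarithm. Once the phase of the chord is removed, the decay is exactly exponential, even for $m=0$. Thus the random field generates a finite gauge invariant correlation length, while the faster decay is due to the gauge dependent phase.

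The threshold $\gamma=\frac12$ comes from (11). Above it, thin loops are cheap, and the only obstacle to screening is the distance $\Lambda$ which the path must reach. Below it, the obstacle is that winding numbers are integers. Each octave between $\rho$ and $\Lambda$ then requires loops of total area of order $S$, which produces the area law with a logarithm.

Our bounds do not identify the constants in the exponents. They also leave open the upper bound for $K$ near $y=-x$, where the quadrupole term in (18) vanishes. Matching bounds with a growing scalar potential, and for the higher correlation functions of the Ginzburg–Landau field considered in [1], remain to be found.
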